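\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Averaging principles with chaotic fast motion]
{Averaging principles for fully coupled multi-scale SDEs with chaotic fast motion via entropy inequalities}
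\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove averaging principles for fully coupled multi-scale stochastic differential equations (SDEs) whose fast motion is neither contracting nor uniformly hyperbolic. The frozen dynamics may have uncountably many invariant measures, and we show that an entropy inequality selects the one that enters the averaged equation. Our first result concerns time-inhomogeneous partially hyperbolic fast flows. It yields fully coupled averaging over the classical Lorenz attractor, with or without noise. Our second result concerns a fast variable that is periodically updated by a logistic map, whose parameter is a function of a slow diffusion. Averaging holds across the bifurcation diagram with no exclusion of parameters, although the averaged coefficients are defined only almost everywhere and are in general discontinuous. In both cases we obtain weak and strong averaging principles.
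\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}

A system with two time scales is usually simplified by replacing the fast variable with its equilibrium statistics. For SDEs this procedure was justified by Khasminskii \cite{Kh}. Sun, Wang and Xie \cite{SWX} recently treated the time-inhomogeneous system
\begin{equation}\label{e:SWX}
\begin{cases}
dX^\ve_t=b(X^\ve_t,Y^\ve_t)\,dt+\sigma(X^\ve_t,Y^\ve_t)\,dW^1_t,\\
dY^\ve_t=\ve^{-1}f(t/\ve,X^\ve_t,Y^\ve_t)\,dt+\ve^{-1/2}g(t/\ve,X^\ve_t,Y^\ve_t)\,dW^2_t.
\end{cases}
\end{equation}
It is \emph{fully coupled}: each component enters the equation of the other. They assume that any two solutions of the \emph{frozen equation}, in which the slow variable is held at a point $x$, approach each other. This singles out one evolution system of measures, against which $b$ and $\sigma\sigma^*$ are averaged. Related results can be found in \cite{CL,KM,SW,Wa,WXXY}. In all of them the frozen process forgets its initial value. Fast processes with finitely many ergodic classes are considered in \cite{FK,GOPS}.

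In many applications, climate dynamics among them, the fast motion is chaotic and has little or no noise of its own. It then has uncountably many invariant measures. One expects the relevant one to be the \emph{physical} measure $\mu^x$, which describes Lebesgue almost every frozen orbit. That is, for $T>0$ and bounded continuous $\varphi$, one expects
\begin{equation}\label{e:AP}
\sup_{t\le T}\Big|\int_0^t\big(\varphi(X^\ve_s,Y^\ve_s)-\bar\varphi(X^\ve_s)\big)\,ds\Big|\longrightarrow0
\ \text{ in probability},\qquad \bar\varphi(x):=\int\varphi(x,y)\,\mu^x(dy).
\end{equation}
Existence and uniqueness of $\mu^x$ do not imply \eqref{e:AP}. For instance, take $X_t=t-1$ and
$$
\dot Y^\ve_t=\ve^{-1}\big(X_t+\mathrm i-|Y^\ve_t|^2\big)Y^\ve_t,\qquad Y^\ve_t\in\mathbb C .
$$
For $x>0$ the measure $\mu^x$ is uniform on the circle of radius $\sqrt x$. However, $|Y^\ve_t|\le|Y_0|e^{(t^2/2-t)/\ve}$, so the fast variable is still near $0$ for $1<t<2$.

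Fully coupled averaging for deterministic fast motion was proved by Anosov \cite{An} when the frozen flows preserve smooth measures, and by Kifer \cite{Ki1} for uniformly hyperbolic attractors and expanding maps. Finer results, which also rely on a uniformly expanding direction, are due to Dolgopyat \cite{Do} and De Simoi and Liverani \cite{DL}. Kifer \cite{Ki2} suggested that the principle should extend to some partially and nonuniformly hyperbolic systems. The two best known examples of chaos that is not uniformly hyperbolic are the Lorenz equations and the logistic family. For these, the averaging and homogenization theorems known to us require the fast motion to be independent of the slow variable; see Kelly and Melbourne \cite{KeM} and Korepanov, Kosloff and Melbourne \cite{KKM}.

The basic difficulty is that a frozen orbit approximates the true one for only about $\log(1/\ve)$ units of fast time, whereas $1/\ve$ units have to be covered. The logistic family has a further difficulty. Its chaotic parameters have positive measure, but its periodic windows are dense, and the physical measure is not continuous on any set of parameters of full measure \cite{Th}. A parameter that moves continuously therefore crosses infinitely many bifurcations.

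In this paper we prove the fully coupled averaging principle for both examples.

\subsection{Main techniques}

The Poisson equations used in \cite{SWX} are not available here, and we use no mixing estimate. Instead we compare two quantities. Volume expansion bounds the probability of any given itinerary of the coupled system. Entropy bounds the number of itineraries with given statistics. Hence the statistics that are actually observed must have entropy at least as large as their expansion rate. In our examples this inequality identifies the physical measure.

For a single map, or for independent random perturbations of it, this way of identifying a measure is well known; see Tsujii \cite{Ts}, Cowieson and Young \cite{CY}, and \cite{CCE,CYZ}. It is also close in spirit to the large deviation argument of \cite{Ki1}. In Section \ref{s:2} we adjoin the slow directions to the centre-unstable ones and prove the inequality for arbitrary sequences of $C^1$-small perturbations. It can then be applied to each path of the noise.

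For the logistic family no invariant cone field exists, and a close approach to the critical point destroys expansion. After such an approach the orbit follows the critical orbit for a while, as in Benedicks and Carleson \cite{BC}. We show that the noise of the \emph{slow} variable limits the depth of these approaches just enough for the expansion to be recovered up to a polynomial factor. The long stretches that follow the critical orbit cost no entropy, and a theorem of Avila and Moreira \cite{AM2} shows that they already have the right statistics. The entropy inequality then applies to the rest of the orbit. We use it in the form of Ruelle's folding entropy \cite{Ru2}. The separation into long and short blocks resembles that of \cite{BCS}.

Stochastic stability of unimodal maps \cite{BV,BY,Sh,Ts} concerns independent perturbations of one well-chosen map. Here the perturbations accumulate, depend on the fast orbit, and move the parameter over a macroscopic range.

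\subsection{Summary of main results}

Put $\bar\sigma=(\overline{\sigma\sigma^*})^{1/2}$. The averaged equation is
\begin{equation}\label{e:AV}
d\bar X_t=\bar b(\bar X_t)\,dt+\bar\sigma(\bar X_t)\,d\bar W_t .
\end{equation}

\emph{Partially hyperbolic case} (Theorems \ref{t:flow} and \ref{t:flow2}). Consider \eqref{e:SWX} with $g$ replaced by $\ve^\beta g$, where $\beta>0$. Both $g$ and $\sigma$ may vanish. The time dependence of $f$ may be periodic, convergent, almost periodic or stationary ergodic. Suppose that the frozen attractors have a dominated contracting direction, and that the entropy inequality can hold for only one invariant measure. Then \eqref{e:AP} holds for every absolutely continuous initial law, and every limit of $X^\ve$ solves \eqref{e:AV}. These hypotheses hold when the frozen fields are $C^1$-close to the classical Lorenz field (Theorem \ref{t:lorenz}).

\emph{Logistic case} (Theorem \ref{t:log}). Let the slow equation be uniformly elliptic, and let the fast variable jump at the times $k\ve$ according to
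$$
y\longmapsto a(X^\ve_{k\ve})\,y(1-y).
$$
Here $a$ is any smooth function with values in a compact subset of $(1,4)$ and with $\nabla a\ne0$ almost everywhere. Then \eqref{e:AP} holds from \emph{every} initial point in $\RR^n\times(0,1)$, and every limit of $X^\ve$ solves \eqref{e:AV}. For a one-dimensional slow variable with positive drift, the slow noise may tend to zero, and the limit is then an ordinary differential equation.

In both cases, if $\sigma=\sigma(x)$ is uniformly elliptic, then
$$
\lim_{\ve\to0}\EE\sup_{t\le T}|X^\ve_t-\bar X_t|^p=0,\qquad p\ge1,
$$
where $\bar X$ is driven by $W^1$. Unlike the results of \cite{SWX}, ours give no convergence rate, and they do not cover fast noise of order one.

Section \ref{s:2} contains the entropy inequality for flows, and Section \ref{s:3} deduces the averaging principle from it. Section \ref{s:4} treats the logistic family. Section \ref{s:5} gives examples. Throughout, $|A|$ is the Lebesgue measure of a set $A$, and $C$ is a constant that does not depend on $\ve$ and may change from line to line.

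\section{Time-inhomogeneous frozen flows and an entropy inequality}\label{s:2}

\subsection{Time-inhomogeneous frozen flows}

Write $z=(x,y)\in\RR^n\times\RR^m$.

\begin{assumption}\label{A1}
The functions $b,\sigma,f,g$ and all their derivatives in $z$ are bounded and jointly continuous. There are a continuous flow $(\theta_t)_{t\in\RR}$ on a compact metric space $\Theta$, an ergodic invariant probability $\pi$, a point $\omega_*\in\Theta$, and a function $F(\omega,z)$ with the same regularity, such that as $t\to\infty$,
$$
\frac1t\int_0^t\delta_{\theta_s\omega_*}\,ds\to\pi\ \text{ weakly},\qquad
f(t,\cdot)-F(\theta_t\omega_*,\cdot)\to0\ \text{ in }C^1_{\rm loc}.
$$
\end{assumption}

For $p=(\omega,x,y)$, define the frozen flow by
$$
\Phi_t(p)=(\theta_t\omega,x,y_t),\qquad \dot y_t=F(\theta_t\omega,x,y_t),\quad y_0=y .
$$
Let $\Phi^\omega_t(z)=(x,y_t)$. We write $D\Phi_t(p)$ for the derivative of this map in $z$, and $A_t(p)=\partial y_t/\partial y$.

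\begin{assumption}\label{A2}
There is a compact domain $K\subset\RR^m$ with smooth boundary, on which all the fields $f(t,x,\cdot)$ and $F(\omega,x,\cdot)$ point strictly inwards. For a closed ball $Q\subset\RR^n$, put
$$
\cK_Q=\Theta\times Q\times K,\qquad \Lambda_Q=\bigcap_{t\ge0}\Phi_t(\cK_Q).
$$
Over each $\Lambda_Q$ there is a continuous $A_t$-invariant splitting $\RR^m=E^s\oplus E^c$, of fixed dimensions, and there are $C,\lambda>0$ such that for $t\ge0$,
\begin{equation}\label{e:dom}
\|A_t|_{E^s}\|\le Ce^{-\lambda t},\qquad
\|A_t|_{E^s}\|\,\|(A_t|_{E^c})^{-1}\|\le Ce^{-\lambda t}.
\end{equation}
\end{assumption}

Set $J_t=\log|\det A_t|_{E^c}|$. For a $\Phi_t$-invariant probability $\nu$, the entropy conditional on the forcing is
$$
h(\nu,\Phi_t\,|\,\Theta)=\sup_{\cP}\lim_{q\to\infty}\frac1q
H_\nu\Big(\bigvee_{l=0}^{q-1}\Phi_{lt}^{-1}\cP\ \Big|\ \omega\Big),
$$
where $\cP$ runs over finite Borel partitions. We use three standard properties: the power rule, invariance under isomorphism, and the fact that the conditional entropy of a mixture of invariant measures is the average of their conditional entropies \cite[Chapters 2 and 8]{Dw}.

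\begin{assumption}\label{A3}
For each $x$, every ergodic invariant probability $\mu$ of the flow $\Phi$ on $\Theta\times\{x\}\times K$ with first marginal $\pi$ satisfies
\begin{equation}\label{e:pesin}
h(\mu,\Phi_1\,|\,\Theta)\le\int J_1\,d\mu ,
\end{equation}
and equality holds for at most one such $\mu$.
\end{assumption}

\begin{remark}
(i) For convergent coefficients $\Theta$ is a point, and for periodic ones it is a circle. In both cases the conditional entropy is the usual Kolmogorov--Sinai entropy.

(ii) No vector of $E^c$ is required to expand uniformly. If $\mu$ has no negative Lyapunov exponent along $E^c$, then \eqref{e:pesin} is Ruelle's inequality, and equality is Pesin's formula.
\end{remark}

We first extend the splitting to the slow directions. Fix a closed ball $Q$.

\begin{lemma}\label{l:lift}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. There are a continuous $D\Phi_1$-invariant splitting $\RR^{n+m}=\hat E^s\oplus\hat E^c$ over $\Lambda_Q$ and an integer $\tau\ge1$ such that
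\begin{equation}\label{e:dom2}
\|D\Phi_\tau|_{\hat E^s}\|\,\|(D\Phi_\tau|_{\hat E^c})^{-1}\|\le1/2 .
\end{equation}
Moreover, $\hat J:=\log|\det D\Phi_\tau|_{\hat E^c}|$ and $J_\tau$ have the same integral against every $\Phi_\tau$-invariant probability on $\Lambda_Q$.
\end{lemma}

\begin{proof}
Write $D\Phi_1(p)(u,v)=(u,B(p)u+A_1(p)v)$, and decompose $B=B^s+B^c$ according to the splitting at $\Phi_1p$. By \eqref{e:dom}, the series
$$
S(p)=\sum_{j\ge1}A_{j-1}(\Phi_{1-j}p)B^s(\Phi_{-j}p)
$$
converges uniformly on $\Lambda_Q$. It satisfies $S(\Phi_1p)=B^s(p)+A_1(p)S(p)$. Hence
$$
\hat E^s=\{0\}\times E^s,\qquad \hat E^c=\{(u,Su+v):u\in\RR^n,\ v\in E^c\}
$$
are invariant. In the coordinates $(u,v)$, the restriction of $D\Phi_j(p)$ to $\hat E^c$ is
$$
(u,v)\longmapsto\Big(u,\ A_j(p)v+\sum_{i=1}^jA_{j-i}(\Phi_ip)B^c(\Phi_{i-1}p)u\Big).
$$
Its inverse has norm at most $C\big(1+\sum_{i=1}^j\|(A_i(p)|_{E^c})^{-1}\|\big)$. Since
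$$
\|A_j(p)|_{E^s}\|\le Ce^{-\lambda(j-i)}\|A_i(p)|_{E^s}\|,
$$
the product in \eqref{e:dom2}, taken at time $j$, is at most $C(j+1)e^{-\lambda j}$. This gives $\tau$. The triangular form shows that $\hat J-J_\tau=\chi\circ\Phi_\tau-\chi$, where $\chi$ is the logarithmic Jacobian of the change of coordinates. This proves the last assertion.
\end{proof}

\subsection{The entropy inequality}

Let $V$ be an open ball containing $Q\times K$. We consider a sequence of data of the following kind, and suppress the index of the sequence. There are integers $N\to\infty$, points $\omega_j=\theta_{j\tau}\omega_0$, and $C^1$ diffeomorphisms $G_0,\dots,G_{N-1}$ of $\RR^{n+m}$ with
\begin{equation}\label{e:close}
\max_{j<N}\|G_j-\Phi^{\omega_j}_\tau\|_{C^1(V)}\to0 .
\end{equation}
These objects are deterministic. The point $z_0$ is random, with density at most $e^{o(N)}$, and its orbit $z_{j+1}=G_j(z_j)$ stays in $Q\times K$ for $0\le j\le N$.

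\begin{proposition}\label{p:ent}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Every weak limit $\nu$ of $N^{-1}\sum_{j<N}{\rm Law}(\omega_j,z_j)$ is $\Phi_\tau$-invariant and satisfies
$$
h(\nu,\Phi_\tau\,|\,\Theta)\ge\int J_\tau\,d\nu .
$$
\end{proposition}

\begin{proof}
Invariance follows from \eqref{e:close}. In particular, $\nu$ is carried by $\Lambda_Q$. Extend $\hat J$ continuously to $\cK_Q$, put $k=\dim\hat E^c$, and fix $\delta>0$.

(i) \emph{Cones.} For $p\in\Lambda_Q$, let
$$
\cC(p)=\{v^s+v^c:\ v^s\in\hat E^s(p),\ v^c\in\hat E^c(p),\ |v^s|\le\gamma|v^c|\}.
$$
By \eqref{e:dom2} and compactness, we can choose $\gamma>0$ and then $r>0$ with the following property. Suppose that $p,p'\in\Lambda_Q$, that ${\rm dist}(p',\Phi_\tau p)\le r$, and that a matrix $M$ satisfies $\|M-D\Phi_\tau(p)\|\le r$. Then $M\cC(p)\subset\cC(p')$, and $M$ multiplies volume on every $k$-dimensional subspace in $\cC(p)$ by at least $e^{\hat J(p)-\delta}$.

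Let $\cP$ be a partition of $\RR^{n+m}$ into cubes of a small diameter $r'$, with $\nu$-null boundaries. Let $\xi_j$ be the cube containing $z_j$. Choose $j_0$ such that $\Phi_{j_0\tau}(\cK_Q)$ lies within $r'/2$ of $\Lambda_Q$. By \eqref{e:close}, far enough along the sequence, $(\omega_j,z_j)$ is within $r'$ of $\Lambda_Q$ for all $j_0\le j\le N$.

(ii) \emph{The probability of an itinerary.} Fix a possible value of $(\xi_{j_0},\dots,\xi_N)$. Let $A$ be the set of points of $\xi_{j_0}$ whose successive images under $G_{j_0},G_{j_0+1},\dots$ lie in these cubes. Choose $p_j\in\Lambda_Q$ within $2r'$ of every point of $\{\omega_j\}\times\xi_j$. If $r'$ is small, then far enough along the sequence,
$$
{\rm dist}(p_{j+1},\Phi_\tau p_j)\le r,\qquad
\sup_{\xi_j}\|DG_j-D\Phi_\tau(p_j)\|\le r,\qquad
|\hat J(p_j)-\hat J(\omega_j,z_j)|\le\delta .
$$
For $z,z'\in\xi_j$ we have $G_j(z')-G_j(z)=M(z'-z)$, where $M$ is an average of $DG_j$ over a segment in $\xi_j$. Thus the cones are preserved both for tangent vectors and for differences of points.

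Let $\Pi$ be an affine plane parallel to $\hat E^c(p_{j_0})$, and let $G=G_{N-1}\circ\dots\circ G_{j_0}$. The set $G(A\cap\Pi)$ lies in $\xi_N$, and the difference of any two of its points lies in $\cC(p_N)$. It is therefore a Lipschitz graph over a bounded subset of $\hat E^c(p_N)$, and its $k$-dimensional measure is at most $C$. The area formula, followed by integration over $\Pi$, gives
$$
|A|\le C\exp\Big(-\sum_{j=j_0}^{N-1}\hat J(\omega_j,z_j)+2\delta N\Big)
$$
for every orbit with this itinerary. The density of $z_{j_0}$ is at most $C^{j_0}e^{o(N)}$, so the itinerary has probability at most $e^{o(N)}|A|$. Taking logarithms and expectations, we find that the Shannon entropy satisfies
\begin{equation}\label{e:lower}
\liminf\frac1NH(\xi_{j_0},\dots,\xi_N)\ge\int\hat J\,d\nu-2\delta .
\end{equation}

(iii) \emph{The number of itineraries.} We follow Misiurewicz's proof of the variational principle. Fix $q\ge1$. Cut the itinerary into words of length $q$ in each of the $q$ possible ways, use subadditivity, and average. This gives
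$$
H(\xi_{j_0},\dots,\xi_N)\le\frac1q\sum_{j=0}^{N-q}H(\xi_j,\dots,\xi_{j+q-1})+O(1).
$$
Let $U$ be uniform on $\{0,\dots,N-q\}$ and independent of $z_0$. Let $\cQ$ be a finite partition of $\Theta$ with $\nu$-null boundaries. The element $\cQ(\omega_U)$ containing $\omega_U$ is a function of $U$. Hence the average of the terms in the last sum is
$$
H(\xi_U,\dots,\xi_{U+q-1}\,|\,U)\le H\big(\xi_U,\dots,\xi_{U+q-1}\,|\,\cQ(\omega_U)\big).
$$
By \eqref{e:close}, the law of $(\omega_{U+l},z_{U+l})_{l<q}$ converges to that of $(\Phi_{l\tau}p)_{l<q}$ under $\nu$. All boundaries are null, so the right-hand side converges to $H_\nu(\bigvee_{l<q}\Phi_{l\tau}^{-1}\cP\,|\,\cQ)$.

Let $\cQ$ run through a refining sequence with diameters tending to zero, and then let $q\to\infty$. With \eqref{e:lower} this gives $h(\nu,\Phi_\tau|\Theta)\ge\int\hat J\,d\nu-2\delta$. Since $\delta$ is arbitrary, Lemma \ref{l:lift} finishes the proof.
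\end{proof}

\subsection{Selection of the invariant measure}

\begin{proposition}\label{p:sel}
Suppose that Assumptions \ref{A1}--\ref{A3} hold.
\begin{itemize}
\item[(i)] For each $x$, exactly one measure $\mu^x$ attains equality in \eqref{e:pesin}, and $x\mapsto\mu^x$ is weakly continuous.
\item[(ii)] In Proposition \ref{p:ent}, let $\omega_0=\theta_{t_0}\omega_*$ with $0\le t_0=o(N)$. Then $\bar\nu:=\tau^{-1}\int_0^\tau(\Phi_s)_*\nu\,ds$ is a mixture of the measures $\mu^x$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\nu$ be as in (ii). The measure $\bar\nu$ is invariant under the flow, and its first marginal is $\pi$. Each $(\Phi_s)_*\nu$ has the same conditional entropy as $\nu$. It also gives the same integral to $J_\tau$, because $J_\tau\circ\Phi_s-J_\tau=J_s\circ\Phi_\tau-J_s$. Proposition \ref{p:ent} therefore yields
$$
h(\bar\nu,\Phi_1\,|\,\Theta)\ge\int J_1\,d\bar\nu .
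$$
Almost every ergodic component of $\bar\nu$ is carried by a single value of $x$. It also has first marginal $\pi$, since $\pi$ is ergodic. By Assumption \ref{A3}, almost every component attains equality in \eqref{e:pesin}.

Apply this with $G_j=\Phi_\tau^{\omega_j}$, $\omega_0=\omega_*$, and $z_0$ uniform on $B(x,1/N)\times K$. Let $\bar\nu_{x,N}$ be the law of $\Phi_s(\omega_*,z_0)$ with $s$ uniform on $[0,N\tau]$. Every limit of $\bar\nu_{x,N}$ is carried by $\Theta\times\{x\}\times K$. Hence $\mu^x$ exists and $\bar\nu_{x,N}\to\mu^x$. This also completes the proof of (ii).

Finally, let $x_i\to x$. Choose $N_i\ge i$ so that $\bar\nu_{x_i,N_i}$ is within $1/i$ of $\mu^{x_i}$, in a metric for weak convergence. By (ii), $\bar\nu_{x_i,N_i}\to\mu^x$. Thus $\mu^{x_i}\to\mu^x$.
\end{proof}

We also write $\mu^x$ for the marginal of this measure in $y$. It is the measure used in \eqref{e:AP} in the next section.

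\section{Time-inhomogeneous multi-scale SDEs: partially hyperbolic case}\label{s:3}

Let $\beta>0$, and let $W^1,W^2$ be independent Brownian motions. Consider
\begin{equation}\label{e:sys}
\begin{cases}
dX^\ve_t=b(X^\ve_t,Y^\ve_t)\,dt+\sigma(X^\ve_t,Y^\ve_t)\,dW^1_t,\\
dY^\ve_t=\ve^{-1}f(t/\ve,X^\ve_t,Y^\ve_t)\,dt+\ve^{\beta-1/2}g(t/\ve,X^\ve_t,Y^\ve_t)\,dW^2_t.
\end{cases}
\end{equation}
The initial value $(X_0,Y_0)$ does not depend on $\ve$, is independent of $(W^1,W^2)$, and has an absolutely continuous law on $\RR^n\times K$.

\subsection{Averaging of observables: partially hyperbolic case}

\begin{theorem}\label{t:flow}
Suppose that Assumptions \ref{A1}--\ref{A3} hold. Then the solution of \eqref{e:sys} satisfies \eqref{e:AP} for every $T>0$ and every bounded continuous $\varphi$.

If $\sigma=0$ and $g=0$, then for every $\delta>0$ and every ball $Q_0$ there is $c_0>0$ with the following property. For small $\ve$, the initial points in $Q_0\times K$ for which the supremum in \eqref{e:AP} exceeds $\delta$ form a set of measure at most $e^{-c_0/\ve}$.
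\end{theorem}

\begin{proof}
By Proposition \ref{p:sel}, $\psi:=\varphi-\bar\varphi$ is continuous. Let $R^\ve$ be the supremum in \eqref{e:AP}. Suppose that $\PP(R^\ve>\delta)\ge3\delta$ for some $\delta>0$, along a sequence $\ve\to0$. Since $b$ and $\sigma$ are bounded, there is a closed ball $Q$ in which $X^\ve$ stays during $[0,T+1]$ with probability at least $1-\delta$. Take $\tau$ and $V$ as in Section \ref{s:2}.

(i) \emph{Fixing the noise.} In the fast time $s=t/\ve$, the system is $\dot z=(0,f(s,z))$, perturbed by a drift of order $\ve$ and a noise of order $\ve^{\beta'}$, where $\beta'=\min(\beta,1/2)$. Let $G_{s,s'}$ be its stochastic flow of diffeomorphisms \cite{Ku}, and let $G^0_{s,s'}$ be the unperturbed flow. Apply the Burkholder--Davis--Gundy and Gronwall inequalities to $G-G^0$ and its first two derivatives, and then use the Sobolev embedding. For every $q>n+m$ this gives
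$$
\sup_{s\ge0}\EE\sup_{s\le s'\le s+\tau}\|G_{s,s'}-G^0_{s,s'}\|^q_{C^1(V)}\le C_q\ve^{q\beta'} .
$$
Take $q$ large and use a union bound. With probability tending to one,
\begin{equation}\label{e:noise}
\|G_{j\tau,s'}-G^0_{j\tau,s'}\|_{C^1(V)}\le\ve^{\beta'/2}
\quad\text{whenever } j\tau\le (T+1)/\ve\text{ and } j\tau\le s'\le(j+1)\tau .
\end{equation}

For a given noise path, let $B$ be the set of initial points in $Q\times K$ for which $R^\ve>\delta$ and $X^\ve$ stays in $Q$ during $[0,T+1]$. By Fubini's theorem, for each small $\ve$ in our sequence we can fix a noise path satisfying \eqref{e:noise} for which $B$ has probability at least $\delta$ under the initial law. By absolute continuity, $|B|$ is bounded below. We shall only use that
\begin{equation}\label{e:B}
|B|\ge e^{-o(1/\ve)} .
\end{equation}

(ii) \emph{The limit measure.} Choose the initial point uniformly in $B$, and let $Z_s$ be its orbit in fast time. By Assumptions \ref{A1} and \ref{A2}, all the maps $G^0_{s,s+\tau}$ send $Q\times K$ into $Q\times K'$, for one compact set $K'$ in the interior of $K$. So \eqref{e:noise} gives $Z_{j\tau}\in Q\times K$ for $j\tau\le(T+1)/\ve$.

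Discard the first $j_\ve=\lceil\ve^{-1/2}\rceil$ steps of length $\tau$. The density of $Z_{j_\ve\tau}$ is at most $C^{j_\ve}/|B|\le e^{o(1/\ve)}$. By Assumption \ref{A1} and \eqref{e:noise}, the next $N=\lfloor T/(\ve\tau)\rfloor$ steps satisfy \eqref{e:close} with $\omega_0=\theta_{j_\ve\tau}\omega_*$. Let $s$ be uniform on $[0,T/\ve]$. By Proposition \ref{p:sel}(ii), the law of $(\theta_s\omega_*,Z_s)$ converges along a subsequence to a mixture $\bar\nu$ of the measures $\mu^x$.

(iii) \emph{Conclusion.} For $L>0$ put $\psi_L=L^{-1}\int_0^L\psi\circ\Phi_u\,du$. For fixed $L$, uniformly on $B$ and in $j_\ve\tau\le s\le T/\ve$,
$$
\frac1L\int_s^{s+L}\psi(Z_u)\,du=\psi_L(\theta_s\omega_*,Z_s)+o(1).
$$
Consequently, on $B$,
$$
\delta<R^\ve\le\ve\int_0^{T/\ve}|\psi_L(\theta_s\omega_*,Z_s)|\,ds+o(1).
$$
Averaging over $B$ and passing to the limit gives $\delta\le T\int|\psi_L|\,d\bar\nu$. Each $\mu^x$ is ergodic and gives mean zero to $\psi$. By the ergodic theorem, the right-hand side tends to zero as $L\to\infty$. This is a contradiction.

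If there is no noise, all slow orbits starting in $Q_0$ stay in one ball $Q$ during $[0,T+1]$. A failure of the last assertion then produces sets $B$ satisfying \eqref{e:B}, and (ii) and (iii) apply unchanged.
\end{proof}

\subsection{Strong and weak averaging principles: partially hyperbolic case}

The passage from \eqref{e:AP} to the averaged equation is standard. We state it in a form that also covers Section \ref{s:4}.

\begin{lemma}\label{l:limit}
Let $X^\ve$ solve the first equation of \eqref{e:sys} with an adapted process $Y^\ve$ and a fixed initial value. Let $b,\sigma$ be bounded and Lipschitz. Suppose that \eqref{e:AP} holds for a Borel kernel $\mu^x$. Suppose also that either $x\mapsto\mu^x$ is continuous, or
\begin{equation}\label{e:occ}
\sup_\ve\EE\int_0^T1_A(X^\ve_t)\,dt\le C_T|A|^{1/(n+1)}\quad\text{for all Borel sets }A\subset\RR^n .
\end{equation}
\begin{itemize}
\item[(i)] The laws of $X^\ve$ are tight in $C([0,T];\RR^n)$, and every limit is a weak solution of \eqref{e:AV}.
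\item[(ii)] If $\sigma=\sigma(x)$ and $\sigma\sigma^*$ is uniformly positive definite, then
\begin{equation}\label{e:strong}
\lim_{\ve\to0}\EE\sup_{t\le T}|X^\ve_t-\bar X_t|^p=0,\qquad p\ge1,
\end{equation}
where $d\bar X_t=\bar b(\bar X_t)\,dt+\sigma(\bar X_t)\,dW^1_t$ and $\bar X_0=X_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Tightness follows from the boundedness of the coefficients. For $u\in C_c^\infty(\RR^n)$, apply \eqref{e:AP} to $\varphi=\langle b,\nabla u\rangle+\frac12{\rm Tr}(\sigma\sigma^*\nabla^2u)$. Then $u(X^\ve_t)-\int_0^t\bar\varphi(X^\ve_s)\,ds$ differs from a martingale by a term that tends to zero in $L^1$. If $\bar\varphi$ is continuous, we can pass to the limit directly.

Otherwise, note that \eqref{e:occ} passes to any limit process for open sets, and hence for Borel sets. By Lusin's theorem, $\bar\varphi$ agrees outside a set of arbitrarily small measure with a continuous function having the same bound. By \eqref{e:occ}, this replacement changes the integrals by a uniformly small amount in $L^1$. So every limit solves the martingale problem of \eqref{e:AV}.

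(ii) For bounded measurable drift and bounded, Lipschitz, uniformly elliptic $\sigma$, strong existence and pathwise uniqueness hold \cite{Ve}. By \eqref{e:AP} with $\varphi=b$, the process $X^\ve$ satisfies the equation of $\bar X$ up to an error that tends to zero in probability. Take any limit in law of $(X^\ve,\bar X,W^1)$. By the argument in (i), its first two components solve this equation with the same Brownian motion and the same initial value. They therefore coincide. Thus $X^\ve-\bar X\to0$ uniformly on $[0,T]$ in probability. All moments of the supremum are bounded, which gives \eqref{e:strong}.
\end{proof}

\begin{theorem}\label{t:flow2}
Suppose that Assumptions \ref{A1}--\ref{A3} hold. Then $\bar b$ and $\bar\sigma$ are continuous, the slow components of \eqref{e:sys} are tight, and every limit solves \eqref{e:AV}. If $\sigma\sigma^*$ is uniformly positive definite, then $X^\ve$ converges in law in $C([0,T];\RR^n)$ to the unique weak solution of \eqref{e:AV}. If in addition $\sigma=\sigma(x)$, then \eqref{e:strong} holds.
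\end{theorem}

\begin{proof}
Combine Proposition \ref{p:sel}, Theorem \ref{t:flow} and Lemma \ref{l:limit}. Uniqueness in law holds for bounded continuous coefficients with a uniformly positive definite diffusion matrix \cite[Chapter 7]{SV}.
\end{proof}

\section{Periodically kicked multi-scale SDEs: logistic case}\label{s:4}

Let $f_a(y)=ay(1-y)$, and let $\sqrt\ve\le\rho_\ve\le1$. Consider
\begin{equation}\label{e:log}
\begin{cases}
dX^\ve_t=b(X^\ve_t,Y^\ve_t)\,dt+\rho_\ve\,\sigma(X^\ve_t,Y^\ve_t)\,dW^1_t,\\
Y^\ve_t=y_k\ \text{ for }k\ve\le t<(k+1)\ve,\qquad y_{k+1}=f_{a(x_{k+1})}(y_k),\qquad x_k:=X^\ve_{k\ve},
\end{cases}
\end{equation}
with a fixed initial point $(x_0,y_0)\in\RR^n\times(0,1)$.

\begin{assumption}\label{A4}
The functions $b,\sigma$ and all their derivatives are bounded on $\RR^n\times[0,1]$, and $\sigma\sigma^*$ is uniformly positive definite. The function $a$ is smooth, takes values in an interval $[a_-,a_+]\subset(1,4)$, and satisfies $\nabla a\neq0$ almost everywhere.
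\end{assumption}

For almost every parameter $a$, the map $f_a$ has a unique physical measure $\mu_a$ \cite{Ly}. Fix a Borel version of $a\mapsto\mu_a$ and put $\mu^x=\mu_{a(x)}$. Under Assumption \ref{A4}, preimages of null sets under $a(\cdot)$ are null. So the averaged coefficients are well defined almost everywhere.

\begin{theorem}\label{t:log}
Suppose that Assumption \ref{A4} holds.
\begin{itemize}
\item[(i)] Let $\rho_\ve=1$. Then \eqref{e:AP} holds for every $T>0$ and every bounded continuous $\varphi$. The processes $X^\ve$ are tight, and every limit solves \eqref{e:AV}. If $n\le2$, then $X^\ve$ converges in law to the unique weak solution of \eqref{e:AV}. If $\sigma=\sigma(x)$, then \eqref{e:strong} holds in every dimension.
\item[(ii)] Let $\rho_\ve\to0$, $n=1$ and $\inf b>0$. Then \eqref{e:AP} holds, and $X^\ve$ converges in probability, uniformly on $[0,T]$, to the unique solution of $\bar X_t=x_0+\int_0^t\bar b(\bar X_s)\,ds$.
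\end{itemize}
\end{theorem}

\subsection{The frozen maps}

Let $c=1/2$ be the critical point, so that $|f_a'(y)|=2a|y-c|<4$. Put
$$
c_j=f_a^j(c),\qquad D_j=\prod_{i=1}^j|f_a'(c_i)|,\qquad D_0=1 .
$$
Choose $\iota>0$ so small that $I=[\iota,1-\iota]$ contains $y_0$ and is mapped into itself by every $f_a$ with $a\in[a_-,a_+]$. We use the following known facts.

\begin{itemize}
\item[(F1)] Almost every $a$ is of one of two types \cite{Ly,AM1,AM2}.

\emph{Regular}: $f_a$ has a hyperbolic attracting cycle, which attracts $c$ and almost every point. The measure $\mu_a$ is uniform on this cycle.

\emph{Stochastic}: $\mu_a$ is the unique absolutely continuous invariant probability, and for some $C,\lambda>0$,
\begin{equation}\label{e:CE}
D_j\ge C^{-1}e^{\lambda j},\qquad |c_j-c|\ge C^{-1}j^{-2}\quad(j\ge1),\qquad
\frac1p\sum_{j=1}^p\delta_{c_j}\xrightarrow[p\to\infty]{}\mu_a .
\end{equation}
The first two properties in \eqref{e:CE} are proved in \cite{AM1}, and the third in \cite{AM2}.

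\item[(F2)] For both types, every ergodic invariant probability $\mu\ne\mu_a$ has entropy $h(\mu)<\int\log|f_a'|\,d\mu$. For stochastic $a$, equality holds for $\mu_a$.
\end{itemize}

Fact (F2) is obtained as follows. The exponent $\int\log|f'_a|\,d\mu$ is positive. For regular $a$ this follows from the theorems of Singer and Ma\~n\'e \cite[Chapters II and III]{MS}. For stochastic $a$ it follows from the first condition in \eqref{e:CE}, by \cite{NS,BK}. The entropy is then at most the exponent \cite{Ru1}, with equality exactly when $\mu$ is absolutely continuous \cite{Le}.

Call a compact set $\Omega\subset[a_-,a_+]$ \emph{uniform} if it is the union of a compact set of regular parameters and a compact set of stochastic parameters on which \eqref{e:CE} holds with fixed constants and uniform convergence. By Egorov's theorem, uniform sets fill $[a_-,a_+]$ up to arbitrarily small measure. The map $a\mapsto\mu_a$ is continuous on a uniform set.

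Fix a sequence $(w^{(l)})_{l\ge1}$ that is uniformly dense in the set of continuous functions $w:I\to(0,1)$ with $w(y)+w(1-y)=1$.

\begin{lemma}\label{l:rig}
Let $\nu$ be a finite $f_a$-invariant measure on $I$ such that $\log|f_a'|\in L^1(\nu)$ and
\begin{equation}\label{e:w}
\int\log\big(|f_a'|\,w^{(l)}\big)\,d\nu\le0\quad\text{for all }l .
\end{equation}
If $a$ is stochastic, then $\nu$ is a multiple of $\mu_a$. If $a$ is regular and $\nu$ gives no mass to the attracting cycle, then $\nu=0$.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is a probability. Let $\nu'$ be its image under $y\mapsto1-y$, and let $w_\nu=d\nu/d(\nu+\nu')$. Then $w_\nu(y)$ is the conditional probability, given $f_a(y)$, of the side of $c$ on which $y$ lies. Let $\cP$ be the partition into these two sides and $\mathcal B$ the Borel $\sigma$-field. We have
$$
-\int\log w_\nu\,d\nu=H_\nu(\cP\,|\,f_a^{-1}\mathcal B)\le H_\nu\Big(\cP\,\Big|\bigvee_{j\ge1}f_a^{-j}\cP\Big)\le h(\nu).
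$$
For $t>0$, approximate $(w_\nu+t)/(1+2t)$ in $L^1(\nu+\nu')$ by continuous functions $v$ with values in $[\frac t{1+2t},\frac{1+t}{1+2t}]$. Replacing $v(y)$ by $\frac12(v(y)+1-v(1-y))$ preserves the approximation and allows us to use \eqref{e:w}. Letting $t\to0$, we obtain $\int\log|f_a'|\,d\nu\le h(\nu)$. Both assertions follow by applying (F2) to the ergodic components of $\nu$.
\end{proof}

\subsection{Admissible orbits}

Put
$$
\kappa=\rho_\ve\sqrt\ve\in[\ve,\sqrt\ve],\qquad N=\lceil\log^2(1/\ve)\rceil,\qquad \eta=\kappa N^3 .
$$
Thus $\kappa$ is the size of one step of the slow variable.

Fix a parameter $a$. A \emph{code} consists of integers $1\le M\le N$ and $l\ge1$, together with $r\ge0$ disjoint nonempty integer intervals $(k_s,k_s+p_s]\subset[1,M]$. It defines weights $w_1,\dots,w_M$ by
$$
w_k(y)=
\begin{cases}
1_{\{(y-c)(c_j-c)>0\}},& k=k_s+j,\ 1\le j\le p_s,\\
w^{(l)}(y),&\text{for all other }k .
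\end{cases}
$$
In either case $w_k(y)+w_k(1-y)\le1$. Call $(y_1,\dots,y_N)\in I^N$ an \emph{admissible orbit} of $f_a$ if
\begin{align}
&|y_{k+1}-f_a(y_k)|\le\eta,\qquad 1\le k<N,\label{O1}\\
&|y_k-c|\ge\eta N^{-5},\qquad 1\le k\le N,\label{O2}\\
&\sum_{k=1}^M\log\big(|f_a'(y_k)|\,w_k(y_k)\big)\le(n+2)\log\frac1\ve+l+2\log\binom Nr\quad\text{for every code}.\label{O3}
\end{align}

The next lemma is the only place where the coupling has to be controlled.

\begin{lemma}\label{l:adm}
Suppose that Assumption \ref{A4} holds, and let $Q\subset\{\nabla a\ne0\}$ be compact. Start \eqref{e:log} from any $(x_0,y_0)$ with $y_0\in I$ and $|x_0-x_*|\le\kappa N$, where $x_*\in Q$. Then $(y_1,\dots,y_N)$ is an admissible orbit of $f_{a(x_*)}$ with probability tending to one, uniformly in $x_*,x_0,y_0$.
\end{lemma}

\begin{proof}
Let $p^y(x,x')$ be the transition density over time $\ve$ of the slow equation with the fast variable fixed at $y$. We have
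\begin{equation}\label{e:kernel}
p^y(x,x')\le C\kappa^{-n}e^{-|x'-x|^2/(C\kappa^2)},\qquad \int p^y(x,x')\,dx\le e^{C\ve}.
\end{equation}
The first estimate is the Gaussian upper bound, after rescaling time by $\ve$ and space by $\kappa$. The rescaled drift is bounded because $\ve\le\kappa$. The second follows from the maximum principle for the forward equation, since the adjoint generator applied to the constant $1$ is bounded.

(i) Let $\mathcal E$ be the event that $|x_k-x_{k-1}|\le\kappa N$ for $1\le k\le N+1$. By \eqref{e:kernel}, $\PP(\mathcal E)\to1$. On $\mathcal E$ we have $|a(x_k)-a(x_*)|\le C\kappa N^2\le\eta$ for these $k$. This gives \eqref{O1}.

(ii) In a ball of fixed radius around $x_*$, the derivative of $a$ in the direction of $\nabla a(x_*)$ is bounded below. Also $y_k=a(x_k)y_{k-1}(1-y_{k-1})$, and $y_{k-1}(1-y_{k-1})\ge\iota/2$. Integrate the Gaussian bound along lines in that direction. Given the past up to time $(k-1)\ve$, the law of $y_k$, restricted to the event that $x_k$ lies in this ball, has density at most $C/\kappa$. Hence the probability that $\mathcal E$ holds and \eqref{O2} fails is at most $CN\eta N^{-5}/\kappa=C/N$.

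(iii) Fix a code. Put
$$
\Pi_k=1_{\{|x_1-x_0|\le\kappa N\}}\prod_{j=1}^k|f'_{a(x_{j+1})}(y_j)|\,w_j(y_j),
$$
and define measures on $\RR^n\times I$ by
$$
m_k(A)=\EE\big[\Pi_{k-1};\,(x_{k+1},y_k)\in A\big],\qquad
m_k'(A)=\EE\big[\Pi_k;\,(x_{k+1},y_{k+1})\in A\big].
$$
Write $\|m\|$ for the supremum of the density of a measure $m$. By (ii) and \eqref{e:kernel}, $\|m_1\|\le C\kappa^{-n-1}$.

For fixed $x$, change variables on the two branches of $f_{a(x)}$. The factor $|f'_{a(x)}|$ cancels the Jacobian, and the two preimages of a point are of the form $y$ and $1-y$. Since $w_k(y)+w_k(1-y)\le1$, we get $\|m_k'\|\le\|m_k\|$. The Markov property at time $(k+1)\ve$ and the second estimate in \eqref{e:kernel} give $\|m_{k+1}\|\le e^{C\ve}\|m'_k\|$. Therefore $\|m_M'\|\le C\ve^{-n-1}$.

On $\mathcal E$, the point $x_{M+1}$ lies in the unit ball around $x_*$. Moreover, replacing each $a(x_{j+1})$ by $a(x_*)$ changes $\Pi_M$ by a factor $1+O(N\eta)$. Thus
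$$
\EE\Big[\prod_{k=1}^M|f'_{a(x_*)}(y_k)|\,w_k(y_k);\ \mathcal E\Big]\le C\ve^{-n-1}.
$$
By Markov's inequality, the probability that $\mathcal E$ holds and this code violates \eqref{O3} is at most $C\ve e^{-l}\binom Nr^{-2}$. A family of $r$ disjoint intervals is determined by the set of their first elements and the set of their last elements. So there are at most $\binom Nr^2$ such families. Summing over all codes gives $C\ve N^2$, which tends to zero.
\end{proof}

\subsection{Equidistribution of admissible orbits}

This step is deterministic.

\begin{proposition}\label{p:equi}
Let $\Omega$ be a uniform set, and fix a metric for weak convergence on $I$. As $\ve\to0$, the distance between $N^{-1}\sum_{k=1}^N\delta_{y_k}$ and $\mu_a$ tends to zero, uniformly over $a\in\Omega$ and over admissible orbits of $f_a$.
\end{proposition}

\begin{proof}
Take a sequence $\ve\to0$, parameters $a=a_\ve\in\Omega$ converging to some $a_*$, and admissible orbits. Since $\mu_a\to\mu_{a_*}$, it suffices to show that the empirical measures converge to $\mu_{a_*}$ along a subsequence. Eventually $a$ has the same type as $a_*$.

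(i) \emph{The regular case.} Choose an open neighbourhood $O$ of the attracting cycle such that $\overline O$ lies in its basin and $f_{a_*}(\overline O)\subset O$. By \eqref{O1}, an orbit that enters $O$ stays there. Since $c$ is attracted by the cycle, there are $q\ge1$ and $\delta>0$ such that, for small $\ve$, $|y_k-c|<\delta$ implies $y_{k+q}\in O$.

Let $M=\lceil\log^{3/2}(1/\ve)\rceil$, and suppose that $y_{M+q}\notin O$ along a subsequence. Then $y_1,\dots,y_M$ avoid both $O$ and $(c-\delta,c+\delta)$. Any limit $\nu$ of their empirical measures is an $f_{a_*}$-invariant probability with $\nu(O)=0$. Dividing \eqref{O3}, with $r=0$, by $M$ gives \eqref{e:w}. This contradicts Lemma \ref{l:rig}.

So the orbit enters $O$ within $o(N)$ steps. Every limit of its empirical measures is invariant and carried by $\overline O$, and hence equals $\mu_{a_*}$.

In the remaining steps $a_*$ is stochastic.

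(ii) \emph{Blocks.} Given a time $k$, let $p\ge0$ be the largest integer such that $k+p\le N$ and
\begin{equation}\label{e:bind}
e_j:=|y_{k+j}-c_j|\le\frac{|c_j-c|}{2j^2},\qquad1\le j\le p .
\end{equation}
Call $[k,k+p]$ a block of length $L=p+1$. Start with $k=1$, and begin each new block immediately after the previous one. This partitions $[1,N]$. We claim that
\begin{equation}\label{e:block}
\prod_{j=0}^p|f_a'(y_{k+j})|\ge
\begin{cases}
C^{-1}L^{-14},&\text{if the block is not the last one},\\
\ve^2,&\text{if it is the last one}.
\end{cases}
\end{equation}

Put $d=|y_k-c|$. By \eqref{e:bind}, the ratio $|f_a'(y_{k+j})|/|f_a'(c_j)|$ is within $1/(2j^2)$ of $1$. So the product in \eqref{e:block} is at least $C^{-1}dD_p$. For the last block, the claim follows from \eqref{e:CE} and \eqref{O2}.

For any other block, \eqref{O1} gives
$$
e_1\le4d^2+\eta,\qquad e_{j+1}\le\Big(1+\frac1{2j^2}\Big)|f_a'(c_j)|\,e_j+\eta\quad(1\le j\le p).
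$$
Since $\sum_jD_j^{-1}\le C$, it follows that $e_{p+1}\le CD_p(d^2+\eta)$. On the other hand, \eqref{e:bind} fails at $j=p+1$, so $e_{p+1}\ge C^{-1}L^{-4}$ by \eqref{e:CE}. Therefore
\begin{equation}\label{e:Dp}
D_p\ge\frac{1}{CL^4(d^2+\eta)} .
\end{equation}
If $d\ge\eta$, then $d/(d^2+\eta)\ge1/2$, and the claim follows. If $d<\eta$, then $d/(d^2+\eta)\ge N^{-5}/2$ by \eqref{O2}. In that case \eqref{e:Dp} and $D_p\le4^p$ force $L\ge C^{-1}\log(1/\ve)$. Hence $N\le CL^2$, and \eqref{e:block} follows again.

(iii) \emph{Short and long blocks.} Pass to a subsequence along which, for every integer $P$, the proportion of $[1,N]$ covered by blocks of length at most $P$ converges to a limit $\gamma(P)$. Let $\gamma=\lim_{P\to\infty}\gamma(P)$. Choose $P_\ve\to\infty$ so slowly that $P_\ve=o(N)$ and the proportion covered by blocks of length at most $P_\ve$ tends to $\gamma$.

Call a block \emph{short} if its length is at most $P_\ve$ and it is not the last block. Call the other blocks \emph{long}. There are at most $N/P_\ve+1=o(N)$ long blocks. By \eqref{e:bind} and the uniform convergence in \eqref{e:CE},
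\begin{equation}\label{e:long}
\frac1N\sum_{k\text{ in long blocks}}\delta_{y_k}\longrightarrow(1-\gamma)\mu_{a_*}.
\end{equation}
Let $\nu_\ve$ be the corresponding sum over short blocks. Along a further subsequence, $\nu_\ve$ converges to a measure $\nu$ of mass $\gamma$. The union of the short blocks consists of $o(N)$ intervals, so \eqref{O1} shows that $\nu$ is $f_{a_*}$-invariant.

The function $u=\log(4/|f_a'|)$ is nonnegative. By \eqref{e:block}, its sum over a short block of length $L$ is at most $C_1L$. In particular, $u(y_k)>C_1P$ can occur in a short block only if its length exceeds $P$. Hence
$$
\limsup_{\ve\to0}\int_{\{u>C_1P\}}u\,d\nu_\ve\le C_1\big(\gamma-\gamma(P)\big),
$$
which tends to zero as $P\to\infty$. By this uniform integrability, $\log|f'_{a_*}|\in L^1(\nu)$ and
\begin{equation}\label{e:UI}
\int\log|f_a'|\,d\nu_\ve\longrightarrow\int\log|f'_{a_*}|\,d\nu .
\end{equation}

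(iv) \emph{The entropy inequality on short blocks.} Fix $l$. Use \eqref{O3} with $M=N$ and with the nonempty intervals $(k,k+p]$ that come from the long blocks. Since $r=o(N)$, the right-hand side of \eqref{O3} is $o(N)$.

By \eqref{e:bind}, the weights equal $1$ along the orbit on these intervals. At the first time of each long block, the weight is at least $\min w^{(l)}>0$. By \eqref{e:block}, the total contribution of the long blocks to the left-hand side of \eqref{O3} is therefore at least
$$
-\sum_{\text{blocks with }L>P_\ve}(14\log L+C_l)-2\log\frac1\ve-C_l=-o(N).
$$
Divide by $N$ and use \eqref{e:UI}. We find that $\nu$ satisfies \eqref{e:w} for the parameter $a_*$. Lemma \ref{l:rig} gives $\nu=\gamma\mu_{a_*}$. Adding this to \eqref{e:long} completes the proof.
\end{proof}

\subsection{Strong and weak averaging principles: logistic case}

\begin{proof}[Proof of Theorem \ref{t:log}]
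We first check \eqref{e:occ}. In case (i) it is Krylov's estimate for It\^o processes with bounded coefficients and a uniformly positive definite diffusion matrix \cite[Chapter 2]{Kr}.

In case (ii), put $b_0=\inf b$, $s_1=\sup\sigma\sigma^*$ and $\ell=\rho_\ve^2s_1/(2b_0)$. For a nonnegative $v\in C_c(\RR)$, define $u$ by
$$
u'(x)=\frac1\ell\int_{-\infty}^xe^{-(x-x')/\ell}v(x')\,dx',\qquad u(-\infty)=0 .
$$
Then $0\le u\le\|v\|_{L^1}$ and $u''=(v-u')/\ell$. Consequently,
$$
bu'+\tfrac12\rho_\ve^2\sigma\sigma^*u''\ge\frac{b_0\sigma\sigma^*}{s_1}\,v\ge C^{-1}v .
$$
It\^o's formula gives $\EE\int_0^Tv(X^\ve_t)\,dt\le C\|v\|_{L^1}$, which implies \eqref{e:occ}.

Next we prove \eqref{e:AP}. Put
$$
\Delta_t=\frac1{N\ve}\int_t^{t+N\ve}\varphi(X^\ve_s,Y^\ve_s)\,ds-\bar\varphi(X^\ve_t).
$$
The supremum in \eqref{e:AP} is at most $\int_0^T|\Delta_t|\,dt+2N\ve\|\varphi\|_\infty$.

Let $\Omega$ be a uniform set, and let $Q$ be a compact subset of $a^{-1}(\Omega)\cap\{\nabla a\ne0\}$. Fix $t$, and let $k\ve$ be the first kick time after $t$. With probability tending to one, uniformly in $t$, we have $|x_k-X^\ve_t|\le\kappa N$. On the event $\{X^\ve_t\in Q\}$, apply the Markov property at time $k\ve$, and then Lemma \ref{l:adm} with $x_*=X^\ve_t$. By Proposition \ref{p:equi}, the distance between the empirical measure of $y_{k+1},\dots,y_{k+N}$ and $\mu_{a(X^\ve_t)}$ tends to zero in probability on this event. The oscillation of $X^\ve$ on $[t,t+N\ve]$ also tends to zero in probability. Therefore
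$$
\limsup_{\ve\to0}\EE\int_0^T|\Delta_t|\,dt\le2\|\varphi\|_\infty\sup_\ve\EE\int_0^T1_{Q^c}(X^\ve_t)\,dt .
$$
Sets $Q$ of this kind fill any given ball up to arbitrarily small measure. By tightness and \eqref{e:occ}, the right-hand side can be made arbitrarily small. This proves \eqref{e:AP}.

In case (i), the remaining assertions follow from Lemma \ref{l:limit}. For $n\le2$ we also use that uniqueness in law holds for bounded, measurable, time-independent, uniformly elliptic coefficients \cite[Section 7.3]{SV}.

In case (ii), the approximation argument in Lemma \ref{l:limit} shows that every limit solves the stated integral equation. Since $\bar b$ lies between two positive constants, any solution is bi-Lipschitz. It is then determined by $\int_{x_0}^{\bar X_t}dx/\bar b(x)=t$.
\end{proof}

\section{Examples}\label{s:5}

Our main example for Section \ref{s:3} is the classical Lorenz field
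$$
F_0(y)=\big(10(y_2-y_1),\ 28y_1-y_2-y_1y_3,\ y_1y_2-\tfrac83y_3\big).
$$
By the theorems of Tucker \cite{Tu} and of Morales, Pacifico and Pujals \cite{MPP}, there are a trapping region $K$ and a $C^1(K)$-neighbourhood $\mathcal U$ of $F_0$ with the following property. For every field in $\mathcal U$, the maximal invariant set in $K$ is a transitive \emph{singular hyperbolic} attractor. This means that its equilibria are hyperbolic, that \eqref{e:dom} holds with $\dim E^s=1$ and $\dim E^c=2$, and that area in $E^c$ is expanded at a uniform exponential rate. By using a smooth Lyapunov function and shrinking $\mathcal U$, we may take $\partial K$ smooth, with all these fields pointing strictly inwards.

\begin{theorem}\label{t:lorenz}
Let the coefficients of \eqref{e:sys} satisfy Assumption \ref{A1} with $\Theta$ a single point, so that $f(t,\cdot)$ converges to a field $F$. Suppose that the restrictions of $f(t,x,\cdot)$ and $F(x,\cdot)$ to $K$ belong to $\mathcal U$ for all $t$ and $x$. Then the conclusions of Theorems \ref{t:flow} and \ref{t:flow2} hold, and $\mu^x$ is the physical measure of $F(x,\cdot)$.
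\end{theorem}

\begin{proof}
By the cone criterion, the constants in \eqref{e:dom} can be chosen locally uniformly in $x$. A dominated splitting with uniform constants is continuous. Hence Assumption \ref{A2} holds.

Let $\mu$ be an ergodic measure of $F(x,\cdot)$ on $K$. Area expansion gives $\int J_1\,d\mu>0$. If $\mu$ is carried by an equilibrium, its entropy is zero, and \eqref{e:pesin} is strict. Otherwise $\mu$ has a zero exponent in the direction of the flow. The exponent along $E^s$ is negative, so the two exponents along $E^c$ are $0$ and $\int J_1\,d\mu$. Thus \eqref{e:pesin} is Ruelle's inequality \cite{Ru1}.

If equality holds, then $\mu$ has absolutely continuous conditional measures on unstable manifolds \cite{LY}. A transitive singular hyperbolic attractor carries exactly one such measure, and it is the physical measure \cite{APPV,LeY}. So Assumption \ref{A3} holds.
\end{proof}

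In particular, the three parameters of the Lorenz equations may be smooth functions of the slow variable, with values near $(10,28,8/3)$. The field is cut off outside a large ball to make it bounded. Some condition on the initial law is necessary here: if $g=0$ and $Y_0=0$, then $Y^\ve_t=0$ for all $t$.

\begin{example}
Let $f$ be $1$-periodic in $t$ and point strictly inwards on $\partial K$. Suppose that, for each $x$, the maximal invariant set of the period map in $K$ is a transitive hyperbolic attractor. Take $\Theta=\RR/\mathbb Z$, and let $E^c$ be the unstable bundle. Invariant measures of $\Phi$ correspond to those of the period map, so Assumption \ref{A3} follows from \cite[Chapter 4]{Bo}. Let $\mu^x_t$ be the image at time $t$ of the physical measure of the period map. Then
$$
\bar b(x)=\int_0^1\!\!\int b(x,y)\,\mu^x_t(dy)\,dt .
$$
This is the formula found in \cite[Section 5]{SWX} for contracting periodic systems. For a chaotic attractor, $\{\mu_t^x\}$ is one of uncountably many periodic evolution systems of measures.
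\end{example}

\begin{example}
In \eqref{e:log}, take $n=1$, $\rho_\ve=1$ and
$$
dX^\ve_t=Y^\ve_t\,dt+dW^1_t,\qquad a(x)=3+0.99\tanh x .
$$
The range of $a$ contains the period-doubling cascade, the period-three window and a set of chaotic parameters of positive measure. By Theorem \ref{t:log}, $X^\ve$ converges uniformly on $[0,T]$, in every $L^p$, to the solution of
$$
d\bar X_t=\Big(\int y\,\mu_{a(\bar X_t)}(dy)\Big)dt+dW^1_t .
$$
The noise in Theorem \ref{t:log} cannot be removed altogether. In a noiseless analytic sweep through $a=3$, the orbit keeps following the fixed point for a macroscopic time after that point has become unstable \cite{Ba}, and \eqref{e:AP} fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{An} D.V. Anosov, Averaging in systems of ordinary differential equations with rapidly oscillating solutions, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 24 (1960).

\bibitem{APPV} V. Ara\'ujo, M.J. Pacifico, E.R. Pujals and M. Viana, Singular-hyperbolic attractors are chaotic, \emph{Trans. Amer. Math. Soc.} 361 (2009).

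\bibitem{AM1} A. Avila and C.G. Moreira, Statistical properties of unimodal maps: the quadratic family, \emph{Ann. of Math.} 161 (2005).

\bibitem{AM2} A. Avila and C.G. Moreira, Statistical properties of unimodal maps: physical measures, periodic orbits and pathological laminations, \emph{Publ. Math. IH\'ES} 101 (2005).

\bibitem{Ba} C. Baesens, Slow sweep through a period-doubling cascade: delayed bifurcations and renormalisation, \emph{Physica D} 53 (1991).

\bibitem{BV} V. Baladi and M. Viana, Strong stochastic stability and rate of mixing for unimodal maps, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 29 (1996).

\bibitem{BC} M. Benedicks and L. Carleson, On iterations of $1-ax^2$ on $(-1,1)$, \emph{Ann. of Math.} 122 (1985).

\bibitem{BY} M. Benedicks and L.-S. Young, Absolutely continuous invariant measures and random perturbations for certain one-dimensional maps, \emph{Ergodic Theory Dynam. Systems} 12 (1992).

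\bibitem{Bo} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BK} H. Bruin and G. Keller, Equilibrium states for S-unimodal maps, \emph{Ergodic Theory Dynam. Systems} 18 (1998).

\bibitem{BCS} J. Buzzi, S. Crovisier and O. Sarig, Continuity properties of Lyapunov exponents for surface diffeomorphisms, \emph{Invent. Math.} 230 (2022).

\bibitem{CCE} E. Catsigeras, M. Cerminara and H. Enrich, The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting, \emph{Ergodic Theory Dynam. Systems} 35 (2015).

\bibitem{CL} S. Cerrai and A. Lunardi, Averaging principle for nonautonomous slow-fast systems of stochastic reaction-diffusion equations: the almost periodic case, \emph{SIAM J. Math. Anal.} 49 (2017).

\bibitem{CY} W. Cowieson and L.-S. Young, SRB measures as zero-noise limits, \emph{Ergodic Theory Dynam. Systems} 25 (2005).

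\bibitem{CYZ} S. Crovisier, D. Yang and J. Zhang, Empirical measures of partially hyperbolic attractors, \emph{Comm. Math. Phys.} 375 (2020).

\bibitem{DL} J. De Simoi and C. Liverani, Limit theorems for fast-slow partially hyperbolic systems, \emph{Invent. Math.} 213 (2018).

\bibitem{Do} D. Dolgopyat, Averaging and invariant measures, \emph{Mosc. Math. J.} 5 (2005).

\bibitem{Dw} T. Downarowicz, \emph{Entropy in Dynamical Systems}, Cambridge Univ. Press, 2011.

\bibitem{FK} M. Freidlin and L. Koralov, Averaging in the case of multiple invariant measures for the fast system, arXiv:2002.10019.

\bibitem{GOPS} B.D. Goddard, M. Ottobre, K.J. Painter and I. Souttar, On the study of slow-fast dynamics, when the fast process has multiple invariant measures, arXiv:2305.04632.

\bibitem{KM} S. Kassing and A. Miwa, Strong averaging principle and long-time dynamics for fast-slow SDEs with increasing time-scale separation and degenerate noise, arXiv:2608.23462.

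\bibitem{KeM} D. Kelly and I. Melbourne, Deterministic homogenization for fast-slow systems with chaotic noise, \emph{J. Funct. Anal.} 272 (2017).

\bibitem{Kh} R.Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968).

\bibitem{Ki1} Y. Kifer, Averaging principle for fully coupled dynamical systems and large deviations, \emph{Ergodic Theory Dynam. Systems} 24 (2004).

\bibitem{Ki2} Y. Kifer, Another proof of the averaging principle for fully coupled dynamical systems with hyperbolic fast motions, \emph{Discrete Contin. Dyn. Syst.} 13 (2005).

\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne, Averaging and rates of averaging for uniform families of deterministic fast-slow skew product systems, \emph{Studia Math.} 238 (2017).

\bibitem{Kr} N.V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{Ku} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge Univ. Press, 1990.

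\bibitem{Le} F. Ledrappier, Some properties of absolutely continuous invariant measures on an interval, \emph{Ergodic Theory Dynam. Systems} 1 (1981).

\bibitem{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms. Part I, \emph{Ann. of Math.} 122 (1985).

\bibitem{LeY} R. Leplaideur and D. Yang, SRB measures for higher dimensional singular partially hyperbolic attractors, \emph{Ann. Inst. Fourier} 67 (2017).

\bibitem{Ly} M. Lyubich, Almost every real quadratic map is either regular or stochastic, \emph{Ann. of Math.} 156 (2002).

\bibitem{MS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem{MPP} C.A. Morales, M.J. Pacifico and E.R. Pujals, Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers, \emph{Ann. of Math.} 160 (2004).

\bibitem{NS} T. Nowicki and D. Sands, Non-uniform hyperbolicity and universal bounds for S-unimodal maps, \emph{Invent. Math.} 132 (1998).

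\bibitem{Ru1} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978).

\bibitem{Ru2} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, \emph{J. Stat. Phys.} 85 (1996).

\bibitem{Sh} W. Shen, On stochastic stability of non-uniformly expanding interval maps, \emph{Proc. Lond. Math. Soc.} 107 (2013).

\bibitem{SV} D.W. Stroock and S.R.S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{SW} X. Su and T. Wang, Strong convergence rate for non-autonomous slow-fast SDEs driven by Brownian motions and $\alpha$-stable processes, arXiv:2611.32058.

\bibitem{SWX} X. Sun, J. Wang and Y. Xie, Averaging principles for time-inhomogeneous multi-scale SDEs via nonautonomous Poisson equations, arXiv:2412.09850.

\bibitem{Th} H. Thunberg, Unfolding of chaotic unimodal maps and the parameter dependence of natural measures, \emph{Nonlinearity} 14 (2001).

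\bibitem{Ts} M. Tsujii, Small random perturbations of one-dimensional dynamical systems and Margulis--Pesin entropy formula, \emph{Random Comput. Dynam.} 1 (1992/93).

\bibitem{Tu} W. Tucker, A rigorous ODE solver and Smale's 14th problem, \emph{Found. Comput. Math.} 2 (2002).

\bibitem{Ve} A.Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Math. USSR Sb.} 39 (1981).

\bibitem{Wa} G. Wainrib, Double averaging principle for periodically forced stochastic slow-fast systems, \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem{WXXY} L. Wang, P. Xia, L. Xie and L. Yang, Infinite-horizon time-inhomogeneous Kolmogorov equation and non-autonomous multi-scale stochastic systems, arXiv:2412.09188.

\end{thebibliography}

\end{document}
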